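\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\bf n}}
\newcommand{\RR}{{\mathbf R}}
\renewcommand{\SS}{{\mathbf S}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\e}{{\text{e}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eqr}[1]{(\ref{#1})}

\title{Dynamics of singularities under random perturbations}
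\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spheres and cylinders are expected to be the only singularities of a generic mean curvature flow. In high dimensions this is hard to deduce from the instability of the other models. They can occur along large sets, they can themselves be singular or noncompact, and a blow-up is not known to settle on just one of them.

We overcome these difficulties when the speed of the flow is perturbed at random. The perturbation acts only where the curvature is large, and its relative size tends to zero, so the singularity models are still those of mean curvature flow. For every closed hypersurface with entropy below two in $\RR^{n+1}$, $n\leq 7$, we show that almost surely the first singularities are all spherical or cylindrical. In higher dimensions, the only other possibility is that some blow-up is a stable minimal cone that splits off a line.
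\end{abstract}

\maketitle

\section{Introduction}

A closed hypersurface in $\RR^{n+1}$ that moves by mean curvature flow, or MCF, becomes singular in finite time. By Huisken's monotonicity formula, \cite{H}, the blow-ups at a singular point are shrinkers. These are the possibly singular critical points of the Gaussian area
\begin{equation}
F(\Sigma)=\int_\Sigma \Phi\, ,\qquad \Phi=(4\pi)^{-\frac n2}\,\e^{-\frac{|x|^2}{4}}\, ,
\end{equation}
so they satisfy $H=\frac12\langle x,\nn\rangle$. Here $\nn$ is the outward unit normal and $H=\dv\,\nn$. The entropy $\lambda(\Sigma)$ is the supremum of $F$ over all translates and dilates of $\Sigma$. By a {\emph{cylinder}} we mean a rotation of $\SS^k_{\sqrt{2k}}\times\RR^{n-k}$, $1\leq k\leq n$, with multiplicity one.

Huisken conjectured that a flow starting at a generic hypersurface has only cylindrical singularities. Colding and Minicozzi showed in \cite{CM1} that every other smooth non-flat shrinker is unstable. In \cite{CM2} they turned this into dynamics: nearly every hypersurface close to an unstable closed shrinker flows away from it, and from its images under the conformal linear group. See Sun-Xue, \cite{SX1}, \cite{SX2}, for further results on closed and asymptotically conical shrinkers.

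In $\RR^3$, the conjecture follows from the work of Chodosh-Choi-Mantoulidis-Schulze, \cite{CCMS}, Chodosh-Choi-Schulze, \cite{CCS}, and Bamler-Kleiner, \cite{BK}. Chodosh-Mantoulidis-Schulze, \cite{CMS}, proved it in $\RR^4$ and $\RR^5$ for entropy at most two, and in $\RR^6$ for entropy at most that of the circle. Their general theorem, for entropy at most two, has two hypotheses. One is that no non-flat stable minimal cone lies below the entropy bound. Such cones do occur as singularities, \cite{V}; Park, \cite{Pa}, has shown that the area minimizing quadratic ones can be perturbed away. The other is that each non-flat, non-cylindrical shrinker $\Sigma\times\RR^k$ below the bound has an unstable eigenvalue larger than $\frac k2$. The bound from \cite{CM1} gives this only for $k\leq2$.

We will perturb the speed instead of the initial hypersurface. This removes the second hypothesis in every dimension, and it removes the first for all cones that do not split.

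\subsection{Singularities of the random flow}

We consider the flow
\begin{equation}\label{e:flow}
x_t=\big(g(x,t,|A|)-H\big)\,\nn\, ,
\end{equation}
where $A$ is the second fundamental form and $g$ is a smooth random function. Where the curvature is about $2^i$, the function $g$ will have size $\delta_i\,|A|$ and will vary on the length scale $2^{-i}$.

To define $g$, fix smooth functions $\chi:\RR\to[0,1]$ and $\beta:\RR^{n+2}\to[0,1]$ that are positive exactly on $(\frac12,2)$ and $(-1,1)^{n+2}$, respectively. For an index $\iota=(i,l,p)$, with integers $i\geq j_0$ and $l\geq0$ and with $p\in\ZZ^{n+2}$, set
\begin{equation}\label{e:noise}
g_\iota(x,t,a)=2^{i-l^2}\,\chi(2^{-i}a)\,\beta\big(2^l(2^ix,4^it)-p\big)\, ,\qquad g=\sum_\iota\delta_i\,\omega_\iota\,g_\iota\, .
\end{equation}
The $\omega_\iota$'s are independent and uniformly distributed on $[-1,1]$. Note that \eqr{e:flow} is exactly MCF wherever $|A|\leq2^{j_0-1}$.

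Let $M_t$, $0\leq t<T$, be the maximal smooth solution. A point $(x_0,T)$ is singular if $|A|$ is unbounded near it. A tangent flow there is a limit of $(M_t-x_0)/\sqrt{T-t}$ along a sequence $t\to T$. In the setting below, every tangent flow is a shrinker in the usual sense.

\begin{Thm}\label{t:main}
For each $n\geq2$, there is a positive non-increasing sequence $\delta_i$ with $\sum\delta_i^2\leq1$ so that the following holds. Suppose that $M^n\subset\RR^{n+1}$ is a smooth closed embedded hypersurface with $\lambda(M)<2$ and that $j_0$ is sufficiently large, depending on $M$. Then, with probability one, each singular point of the solution of \eqr{e:flow} starting at $M$ satisfies one of the following:
\begin{itemize}
\item Every tangent flow is a cylinder.
\item $n\geq8$ and some tangent flow is $C\times\RR$, where $C$ is a non-flat stable minimal cone.
\end{itemize}
\end{Thm}

\begin{Cor}
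If $n\leq7$, then, with probability one, every tangent flow at every singular point is a cylinder.
\end{Cor}

Nothing is assumed about the smoothness, the ends, the spectrum or the uniqueness of the tangent flows, or about the rate at which the curvature blows up.

Theorem \ref{t:main} does not prove Huisken's conjecture. It concerns a perturbed equation, it stops at the first singular time, it assumes that $\lambda(M)<2$, and it leaves one class of cones when $n\geq8$.

\subsection{The heuristics of the count}

Small noise keeps a finite dimensional gradient flow from converging to a saddle; see Pemantle, \cite{Pe}. What is new here is that the center of the blow-up is not known in advance. A perturbation that destroys a singularity at one point may create one nearby, so we must weigh probabilities against the number of possible centers.

Suppose that the flow is close to a shrinker $V$ at scale one. We would like to know whether it is still close to $V$ at a much smaller scale $\rho$, for some center. There are about $\rho^{-(n+3)}$ space-time centers to distinguish. For each of them, an unstable mode with eigenvalue $\mu$ stays small with probability about $\rho^{2\mu}$.

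On a general singular shrinker, the linearized equation on the regular part is not enough to make this precise. However, there are two kinds of modes that can be followed. The first is the positive mode, whose eigenvalue $\kappa$ is larger than one. As in \cite{CCMS} and \cite{CMS}, it is controlled by the maximum principle. The second kind comes from the conformal group, which is larger than the group of symmetries of the flow. These modes are Gaussian moments of polynomials, so their evolution does not see the singularities of $V$. If $V=\Sigma\times\RR^k$ is not a cone, then the $k$ translations along $\RR^k$ act trivially, but $k$ special conformal transformations take their place. Thus, there are $n+2$ such modes, whatever $k$ is. (Perturbations that vary linearly along the axis also appear in the work on generic cylindrical singularities; cf. \cite{Sz}, \cite{DHS}.)

We give up one conformal mode to make the rest independent of the positive mode. The expected number of surviving centers is then about
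\begin{equation}
\rho^{-(n+3)}\,\rho^{n+1}\,\rho^{2\kappa}=\rho^{2\kappa-2}\, .
\end{equation}
This is small, so the possible centers form a branching process that dies out.

\section{A branching process}\label{s:branch}

This section contains the probabilistic part of the argument. It does not involve the flow.

A {\emph{box of generation $j$}} is a subset of $\RR^{n+1}\times\RR$ of the form
\begin{equation}
Q=2^{-j}\big(z+[0,1]^{n+1}\big)\times4^{-j}[m,m+1]\, ,\qquad z\in\ZZ^{n+1},\ m\in\ZZ\, .
\end{equation}
It contains $2^{n+3}$ boxes of the next generation. Set $t_Q=4^{-j}(m-4)$, and note that $t_{Q'}>t_Q$ if $Q'\subset Q$ has a later generation.

Let $\cF_t$ be a filtration and let $\gamma>0$. Suppose that each box $Q$ comes with an $\cF_{t_Q}$-measurable integer $N(Q)\geq1$ and a random set $\cA(Q)$ of sub-boxes that lie $N(Q)$ generations below $Q$. We assume that:
\begin{enumerate}
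\item[(B1)] The event $Q'\in\cA(Q)$ is in $\cF_{t_{Q'}}$.
\item[(B2)] $\EE\big(\#\cA(Q)\,\big|\,\cF_{t_Q}\big)\leq2^{-\gamma N(Q)-1}$.
\end{enumerate}
A {\emph{chain}} is a sequence $Q_0\supset Q_1\supset\cdots\supset Q_k$ where each step is labeled either good or free. In a good step, $Q_{i+1}\in\cA(Q_i)$. In a free step, $Q_{i+1}$ is any sub-box of the next generation.

\begin{Lem}\label{l:branch}
Given $Q_0$, the probability that some chain from $Q_0$ descends at least $J$ generations with at most $b$ free steps is at most $J\,2^{(n+4)b-\gamma J}$.
\end{Lem}

\begin{proof}
Give a good step from $Q$ the weight $2^{\gamma N(Q)}$ and a free step the weight $2^{-n-4}$. The weight of a chain is the product of the weights of its steps. By (B1), the event that a given labeled sequence is a chain is in $\cF_{t_{Q_k}}$. By (B2), the conditional expectation of the total weight of the steps from $Q_k$ is at most one. By induction, the total weight of the chains with $k$ steps has expectation at most one.

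Stop a chain as in the lemma once it has descended $J$ generations. It then has at most $J$ steps and weight at least $2^{\gamma J-(n+4)b}$. The claim follows from Markov's inequality.
\end{proof}

\section{Singular shrinkers}

Given $\Lambda<2$, let $\cS_\Lambda$ be the set of integral $n$-varifolds $V$ in $\RR^{n+1}$ that are stationary for $F$, are cycles mod $2$, and have $F(V)\leq\Lambda$. We allow $V=0$, which is an isolated point. The set $\cS_\Lambda$ is compact by \cite{All} and \cite{W3}. We fix a metric for the weak convergence of measures with entropy at most two.

Each $V\in\cS_\Lambda$ has density less than two everywhere, so it has multiplicity one. It bounds a set, so its regular part $\reg V$ is two-sided. By section $2$ of \cite{CMS}, $\reg V$ is connected and $\dim\sing V\leq n-3$.

\subsection{The first eigenvalue and the exceptional shrinkers}

The second variation operator on $\reg V$ is
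\begin{equation}
L=\Delta-\frac12\,\langle x,\nabla\,\cdot\,\rangle+|A|^2+\frac12\, .
\end{equation}
By \cite{CM1}, we have $L\,A=A$, $L\,H=H$, and $L\,\langle v,\nn\rangle=\frac12\langle v,\nn\rangle$ for each constant vector $v$. Set
\begin{equation}\label{e:kappa}
\kappa(V)=\sup\Big\{\int_V\psi\,(L\psi)\,\Phi\ \Big|\ \psi\in C^\infty_c(\reg V),\ \int_V\psi^2\,\Phi=1\Big\}\leq\infty\, .
\end{equation}
Convergence in $\cS_\Lambda$ is smooth near the regular points of the limit, \cite{All}, so $\kappa$ is lower semicontinuous.

\begin{Lem}\label{l:kappa}
Suppose that $0\neq V\in\cS_\Lambda$.
\begin{enumerate}
\item If $\kappa(V)<\infty$, then $\dim\sing V\leq n-7$. If $V$ is also a cone, then it is stable.
\item $\kappa(V)>1$ unless $V$ is a hyperplane or a cylinder.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $\kappa(V)<\infty$. Rescaling \eqr{e:kappa} shows that each iterated tangent cone of $V$ has stable regular part. If $\dim\sing V>n-7$, then dimension reduction gives such a cone $C^m\times\RR^{n-m}$, where $3\leq m\leq6$ and $C$ is non-flat and smooth away from the origin. This contradicts \cite{Si}, giving (1).

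Zhu, \cite{Z}, proved that a non-flat orientable shrinker with Euclidean volume growth and $\mathcal H^{n-4}(\sing V)=0$ has $\kappa\geq1$, with equality only for cylinders. Together with (1), this gives (2).
\end{proof}

The {\emph{spine}} $S(V)$ is the space of vectors $v$ with $\langle v,\nn\rangle\equiv0$. These are the translations that preserve $V$. Similarly, $V$ is a cone exactly when $H\equiv0$. Set
\begin{equation}
d(V)=\begin{cases}\dim S(V)&\text{if $V$ is a cone,}\\ 0&\text{otherwise,}\end{cases}\qquad\quad\alpha(V)=2\,\kappa(V)-2-d(V)\, .
\end{equation}
Since $d$ is upper semicontinuous, $\alpha$ is lower semicontinuous. We say that $V$ is {\emph{exceptional}}, and write $V\in\cE$, if $V=0$ or $\alpha(V)\leq0$. Thus, $\cE\cap\cS_\Lambda$ is compact.

\begin{Cor}\label{c:exc}
If $0\neq V\in\cE$ is not a hyperplane or a cylinder, then $n\geq8$ and $V=C\times\RR$ for a non-flat stable minimal cone $C$.
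\end{Cor}

\begin{proof}
Lemma \ref{l:kappa} gives $0<2\kappa-2\leq d$, so $V$ is a stable cone with a nontrivial spine. The spine of a non-flat cone is singular, so $1\leq n-7$.
\end{proof}

The noise acts on the set $V^\circ\subset\reg V$ where $A\neq0$. The next lemma shows that this set is large enough.

\begin{Lem}\label{l:circ}
If $0\ne V\in\cS_\Lambda$ is not flat, then $V^\circ$ is connected and has full measure in $V$. The supremum in \eqr{e:kappa} is unchanged if we require that $\psi\in C_c^\infty(V^\circ)$.
\end{Lem}

\begin{proof}
The zero set of $A$ is a real analytic subset of $\reg V$. Suppose that it contains a piece of a hypersurface with conormal $\eta$. The Codazzi equations give $\nabla A=c\,\eta\otimes\eta\otimes\eta$ there. Since $|\nabla H|\leq\frac12|x|\,|A|$ on a shrinker, $c=0$. The solution $A$ of $LA=A$ then has zero Cauchy data, so it vanishes identically. We conclude that the zero set has codimension at least two. Hence it has zero capacity and does not separate.
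\end{proof}

\subsection{The conformal vector fields}

Given a non-flat $V$, we define a list $Y_1,\dots,Y_q$ of conformal vector fields on $\RR^{n+1}$, with numbers $\mu_1,\dots,\mu_q$. It consists of:
\begin{enumerate}
\item[(Y1)] The constant vectors in a basis of $S(V)^\perp$, with $\mu=\frac12$.
\item[(Y2)] If $V$ is not a cone, the vector field $x$, with $\mu=1$.
\item[(Y3)] If $V$ is not a cone, the vector fields $2\langle x,v\rangle\,x-|x|^2\,v$ for $v$ in a basis of $S(V)$, with $\mu=\frac12$.
\end{enumerate}
Thus, $q=n+1-d(V)$ for a cone and $q=n+2$ otherwise. Define $f:V^\circ\to\RR^q$ by $f_b=\mu_b\,\langle Y_b,\nn\rangle$.

\begin{Lem}\label{l:span}
The image of $f$ spans $\RR^q$. If $V$ is a cone, then $0$ is in the interior of its convex hull.
\end{Lem}

\begin{proof}
A linear combination of the $f_b$'s has the form $\langle w,\nn\rangle+(c+\langle x,v\rangle)\,H$, with $w\in S(V)^\perp$ and $v\in S(V)$. Suppose that it vanishes and that $H\not\equiv0$. Translating along $v$ shows that $v=0$. Applying $L-\frac12$ then shows that $c=0$ and, thus, $w=0$.

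If $V$ is a cone and the second claim fails, then $\langle w,\nn\rangle\geq0$ for some nonzero $w\in S(V)^\perp$. By the strong maximum principle, this is a positive eigenfunction with eigenvalue $\frac12$. This forces $\kappa\leq\frac12$, contradicting Lemma \ref{l:kappa}.
\end{proof}

\section{Estimates for the perturbed flow}

In this section, we extend some standard estimates for MCF to \eqr{e:flow}. They hold for every choice of the $\omega_\iota$'s in $[-1,1]$ and every non-increasing square summable sequence $\delta_i\leq1$.

Let $\delta(a)$ be the largest $\delta_i$ with $i\geq j_0$ and $\frac12<2^{-i}a<2$, or zero if there is no such $i$. Then
\begin{equation}\label{e:symbol}
\big|\partial_a^{k_1}\nabla_x^{k_2}\partial_t^{k_3}g\big|\leq C_k\,\delta(a)\,a^{1-k_1+k_2+2k_3}\, .
\end{equation}
These bounds keep their form under parabolic dilations. We always assume that $\delta_{j_0}$ is small. This has the following consequences:
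\begin{itemize}
\item The flow is strictly parabolic, so it has a unique maximal smooth solution, \cite{HP}.
\item Where $|x|$ is maximal, $|g|\leq\frac12H$. Hence the flow stays in a bounded subset of space-time that depends only on $M$.
\item A local curvature bound gives interior $C^{2,\frac12}$ bounds. Namely, the first derivatives of a local graph function solve a linear equation with bounded right-hand side. Its leading coefficients are within $C\delta_{j_0}$ of those for MCF, so the $W^{2,p}$ estimates apply, \cite{L}.
\item Where $|A|$ is also bounded below, \eqr{e:symbol} and the Schauder estimates bound all derivatives.
\item $|A|$ is unbounded as $t\to T$, since $g$ is smooth.
\end{itemize}
Since $g_\iota\geq0$, the comparison principle also gives
\begin{equation}\label{e:compare}
\text{if $\omega_\iota\leq\omega'_\iota$ for all $\iota$, then $\Omega_t\subset\Omega_t'$}\, .
\end{equation}
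Here $\Omega_t$ and $\Omega_t'$ are the regions bounded by the two flows from $M$, as long as both are smooth and embedded.

\subsection{Monotonicity and the rescaled flow}

Given $X=(x_X,t_X)$ and $t<t_X$, set $\sigma=t_X-t$ and
\begin{equation}
\Phi_X=(4\pi\sigma)^{-\frac n2}\,\e^{-\frac{|x-x_X|^2}{4\sigma}}\, ,\qquad \cW_X=\frac12\,\langle x-x_X,\nn\rangle-\sigma H\, .
\end{equation}
Huisken's computation gives
\begin{equation}\label{e:mono}
\frac{d}{dt}\int_{M_t}\Phi_X=-\int_{M_t}\Big(\frac{\cW_X^2}{\sigma^2}+\frac{g\,\cW_X}{\sigma}\Big)\Phi_X\leq\frac12\int_{M_t}\Big(g^2-\frac{\cW_X^2}{\sigma^2}\Big)\Phi_X\, .
\end{equation}
The flow rescaled about $X$ is $M^X_t=(M_t-x_X)/\sqrt\sigma$, with time $\tau=-\log\sigma$. Its normal speed is
\begin{equation}
U=W+G\, ,\qquad\text{where }W=\frac12\,\langle x,\nn\rangle-H\ \text{ and }\ G=\sqrt\sigma\,g\, .
\end{equation}
The {\emph{dissipation}} over an interval $I$ of times $t$ is
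\begin{equation}
D_X(I)=\int_I\int_{M_t}\frac{\cW_X^2}{\sigma^2}\,\Phi_X\,dt=\int_{t\in I}\int_{M_t^X}W^2\,\Phi\,d\tau\, .
\end{equation}

White's local regularity theorem holds for \eqr{e:flow} in the following form. There exists $\epsilon_0=\epsilon_0(n)\in(0,1)$ so that, if $\delta_{j_0}\leq\epsilon_0$ and $\int_{M_t}\Phi_X\leq1+\epsilon_0$ for all centers $X$ and times $t<t_X$ in $B_{2r}(x_0)\times(t_0-4r^2,t_0)$, then $|A|\leq C/r$ on $B_r(x_0)\times(t_0-r^2,t_0)$. The proof in \cite{W2} applies without change, using the $C^{2,\frac12}$ bounds above, since the limit of a sequence of counterexamples with $\epsilon_0\to0$ solves MCF.

\subsection{An integral curvature bound}

Set $P_r(x,t)=B_r(x)\times(t-r^2,t]$. Given $\Lambda<2$, we say that the flow is {\emph{$\Lambda$-controlled}} if $\delta_{j_0}\leq\epsilon_0$ and:
\begin{enumerate}
\item[(C1)] Each $M_t$ is embedded and $\lambda(M_t)\leq\Lambda$.
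\item[(C2)] $\iint g^2\,\Phi_X\leq\frac{\epsilon_0}{4}$ for every $X$, where we integrate over all $t<\min\{t_X,T\}$.
\item[(C3)] $\iint_{P_r(x,t)}|A|^2\leq\frac{r^n}{2-\Lambda}$ whenever $4r^2\leq t<T$.
\end{enumerate}
These conditions get weaker as $\Lambda$ increases. By \eqr{e:mono}, they imply that
\begin{equation}\label{e:budget}
D_X(I)\leq5\qquad\text{for all $X$ and $I$}\, .
\end{equation}

\begin{Pro}\label{p:control}
If $\lambda(M)<2$, then there exists $\Lambda<2$ so that, for all sufficiently large $j_0$ and all $\omega$, the flow from $M$ is $\Lambda$-controlled.
\end{Pro}

The proof uses the next lemma, which says that the high curvature region is small; cf. \cite{CHN}.

\begin{Lem}\label{l:cover}
Given $\Lambda_0<2$, there exist $\epsilon_1>0$ and $C_0$ so that the following holds. Suppose that a solution on $[t-4r^2,t]$ has entropy at most $\Lambda_0$, that $\delta_{j_0}\leq\epsilon_1$, and that $\iint g^2\Phi_X\leq\epsilon_1$ for all $X$. Then $|A|\leq C_0/r$ on $P_r(x,t)$, outside of finitely many sets $P_{r_m}(x_m,t_m)$ with $t-r^2\leq t_m\leq t$, $r_m\leq\frac r4$ and $\sum r_m^n\leq\frac12\,r^n$.
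\end{Lem}

\begin{proof}
If not, take a sequence of counterexamples with $r=1$, $(x,t)=(0,0)$, $\epsilon_1\to0$ and $C_0\to\infty$. Since $\iint g^2\to0$ locally, the flows satisfy Brakke's inequality with errors that tend to zero. As in section $7$ of \cite{I}, a subsequence converges to an integral Brakke flow with entropy at most $\Lambda_0$. By \cite{W3}, this flow and its tangent flows are cyclic mod $2$.

A minimal cone in $\cS_{\Lambda_0}$ whose spine has dimension at least $n-2$ is a hyperplane. Therefore, by White's stratification, \cite{W1}, the points of $\overline{P_1}$ with Gaussian density at least $1+\frac{\epsilon_0}2$ form a compact set of parabolic Hausdorff dimension at most $n-1$. Cover a neighborhood of this set in $\overline{P_1}$ by sets $P_{r_m}$ as in the statement. Near each remaining point, \eqr{e:mono} and the local regularity theorem bound the curvature of the flows far out in the sequence. By compactness, the bound is uniform, giving a contradiction.
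\end{proof}

\begin{proof}[Proof of Proposition \ref{p:control}]
Fix $\Lambda_0\in(\lambda(M),2)$. Let $C_1$ be the bound for $r^{-n}\iint|A|^2$ over the part of $P_r$ where $|A|\leq C_0/r$ that comes from the entropy bound. Let $E(t')$ be the supremum of $r^{-n}\iint_{P_r(x,t)}|A|^2$ over $4r^2\leq t\leq t'$. It is continuous on $(0,T)$ and tends to zero with $t'$.

Suppose that on $[0,t']$ the entropy is at most $\Lambda_0$ and $E\leq4C_1$. We will improve both bounds. There is a time $t_*=t_*(M)>0$ so that, for large $j_0$, $g$ vanishes along the flow for $t\leq t_*$. Fix $j_*\geq0$ with $4^{1-j_*}\leq t_*$. For each $j$, \eqr{e:symbol} gives
\begin{equation}
g^2\leq C\,\bar\delta_j^{\,2}\,\big(|A|^2+4^j\big)\, ,\qquad\text{where }\bar\delta_j=\sup_{i\geq j_0}\ \delta_i\,\min\{1,2^{i-j}\}\, .
\end{equation}
Use this for the times $t\geq t_*$ with $4^{-j}\leq t_X-t\leq4^{1-j}$, where $j>j_*$. Covering by parabolic balls of radius $2^{-j}$ shows that these times contribute at most $C\,\bar\delta_j^{\,2}$ to $\iint g^2\Phi_X$. The remaining times contribute at most $C(M)\,\bar\delta_{j_*}^{\,2}$, since the flow is bounded. Hence, up to time $t'$,
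\begin{equation}
\iint g^2\,\Phi_X\leq C(M)\sum_{j\geq j_*}\bar\delta_j^{\,2}\leq C(M)\,\Big(j_0\,\delta_{j_0}^2+\sum_{i\geq j_0}\delta_i^2\Big)\, .
\end{equation}
This tends to zero as $j_0\to\infty$. For large $j_0$, it follows from \eqr{e:mono} that the entropy is at most $\frac12(\lambda(M)+\Lambda_0)$. Lemma \ref{l:cover} gives $E(t')\leq C_1+\frac12E(t')$, so $E(t')\leq2C_1$.

By continuity, these bounds hold on $[0,T)$. A hypersurface with entropy less than two is embedded. The proposition follows with $\Lambda$ close to two.
\end{proof}

\begin{Lem}\label{l:compact}
Take a sequence of $\Lambda$-controlled flows, rescaled about any centers and defined on a fixed bounded interval of $\tau$'s. Suppose that $\iint(W^2+G^2)\,\Phi\to0$. Then a subsequence converges as measures, at every time, to a single $V\in\cS_\Lambda$. After the initial time, the convergence is smooth and single-sheeted near compact subsets of $V^\circ$.
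\end{Lem}

\begin{proof}
For a function $\psi$ on $\RR^{n+1}$, the first variation formula gives
\begin{equation}\label{e:moment}
\frac{d}{d\tau}\int\psi\,\Phi=\int U\,\big(\langle\nabla\psi,\nn\rangle-\psi\,W\big)\,\Phi\, .
\end{equation}
It follows that the limit measure does not depend on $\tau$. Applying \cite{All} and \cite{W3} at times where $\int W^2\Phi\to0$ shows that it is given by some $V\in\cS_\Lambda$. Near $\reg V$, (C2) and the local regularity theorem bound the curvature, so the convergence is in $C^2$. Near $V^\circ$, $|A|$ is then bounded below, so the convergence is smooth.
\end{proof}

In particular, tangent flows exist and lie in $\cS_\Lambda$. By the local regularity theorem, a tangent flow at a singular point is neither zero nor a hyperplane.

\section{The action of the conformal group}

The next lemma gives the evolution of the conformal modes. It holds on any solution, and no derivatives of $W$ or of $\nn$ appear on the right-hand side. This is what allows $V$ to be singular.

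\begin{Lem}\label{l:conf}
Let $Y$ and $\mu$ be as in (Y1), (Y2) or (Y3). Along a rescaled flow, set $Z=\int W\,\langle Y,\nn\rangle\,\Phi$. There is a polynomial $p$ so that
\begin{equation}\label{e:conf}
\frac{dZ}{d\tau}=\mu\,Z+\mu\int G\,\langle Y,\nn\rangle\,\Phi+\int U\,(R-p\,W)\,\Phi\, .
\end{equation}
Here $R=0$ for (Y1) and (Y2), and $R=(|x|^2-2n)\,\langle v,\nn\rangle$ for (Y3).
\end{Lem}

\begin{proof}
Since $Y$ is conformal, its divergence along an $n$-plane does not depend on the plane. Therefore, $p=\frac12\langle x,Y\rangle-\dv_MY$ is a function of $x$ alone. In the three cases, it is
\begin{equation}
\tfrac12\,\langle x,Y\rangle\, ,\qquad\tfrac12\,|x|^2-n\, ,\qquad\langle x,v\rangle\,\big(\tfrac12\,|x|^2-2n\big)\, .
\end{equation}
The first variation formula for $F$ gives $Z=\int p\,\Phi$. In the first two cases, $\nabla p=\mu\,Y$. In the third, $\nabla p=\frac12\,Y+(|x|^2-2n)\,v$. The lemma follows from \eqr{e:moment} with $\psi=p$.
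\end{proof}

\section{The dynamics near a shrinker}

We will now verify (B2) near each non-exceptional shrinker. Fix $\Lambda<2$ and $\Gamma\geq1$, and suppose that the flow from $M$ is $\Lambda$-controlled for every $\omega$. Let $\cF_t$ be generated by the $\omega_\iota$'s for which $g_\iota$ is nonzero at some time before $t$. These determine the flow up to time $t$.

Given $\delta>0$, we say that a generation $j$ is {\emph{$\delta$-uniform}} if $j_0\leq j-\frac1\delta$ and $\delta_i=\delta$ whenever $|i-j|\leq\frac1\delta$. Let $Q$ be a box of such a generation, with $100\cdot4^{-j}\leq t_Q<T$. We make two definitions:
\begin{itemize}
\item A point $X\in Q$ is a {\emph{candidate}} if $D_X([t_Q-4^{-j},t_Q])\leq\Gamma\,\delta^2$.
\item A sub-box $Q'$ of generation $j+N$ {\emph{survives}} if $t_{Q'}<T$ and $Q'$ contains a candidate $X$ with $D_X([t_Q-4^{-j},t_{Q'}])\leq\Gamma\,N\,\delta^2$. We then also say that $X$ survives.
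\end{itemize}

\begin{Pro}\label{p:main}
Given $V\in\cS_\Lambda\setminus\cE$ and $0<\gamma<\alpha(V)$, there exist $N$, $\delta_V>0$ and a neighborhood $\cU$ of $V$, depending only on $V,\gamma,\Lambda,\Gamma$, so that the following holds for $\delta\leq\delta_V$. On the event that some candidate $X_*$ has $M^{X_*}_{t_Q}\in\cU$, we have
\begin{equation}
\EE\big(\text{number of surviving sub-boxes}\ \big|\ \cF_{t_Q}\big)\leq2^{-\gamma N-1}\, .
\end{equation}
\end{Pro}

The rest of this section is the proof. Set $d=d(V)$. By Lemma \ref{l:circ}, there is a smooth connected domain $\cO$ with compact closure in $V^\circ$ whose first Dirichlet eigenfunction $\phi>0$ satisfies
\begin{equation}\label{e:kappa0}
L\,\phi=\kappa_0\,\phi\, ,\qquad 2\,\kappa_0-2-d>\gamma\, .
\end{equation}
We write $K$ for constants that depend on $V,\cO,\Lambda,\Gamma$, but {\emph{not}} on $N$.

Fix a large $N$ and set $\rho=2^{-N}$. Take any sequence of flows, boxes and values of the $\cF_{t_Q}$-measurable coefficients with $\delta\to0$ and $M_{t_Q}^{X_*}\to V$. We will show that, far out in the sequence, the expected number of surviving sub-boxes is at most
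\begin{equation}\label{e:goal}
K\,N^{n+3}\,\rho^{2\kappa_0-2-d}\, .
\end{equation}
By \eqr{e:kappa0}, this is less than $2^{-\gamma N-1}$ for large $N$, so the proposition follows by contradiction. All limits and all terms $o(\cdot)$ below refer to this sequence, with $N$ fixed. We prove estimates along arbitrary choices of candidates and of the remaining coefficients, passing to subsequences as needed. It follows that, far out in the sequence, they hold uniformly in these choices.

Dilate and translate so that $Q=[0,1]^{n+2}$ and $t_Q=-4$, and measure the index $i$ in \eqr{e:noise} from $j$. On the flow rescaled about a point of $Q$, for $t\geq-5$, \eqr{e:symbol} gives $|G|\leq K\delta\,(1+|A|)$. By (C1) and (C3), on each unit interval of $\tau$'s and for each $m$, we get
\begin{equation}\label{e:Gsmall}
\iint\big(\delta^{-2}\,G^2+W^2+|A|^2\big)\,(1+|x|)^m\,\Phi\leq K_m\, .
\end{equation}

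We also need an interior estimate. Consider a bounded region where the rescaled flow is a graph with bounded derivatives and $|A|$ is bounded below. As a function of $x$, $\tau$ and $|A|$, $G$ and all of its derivatives are $O(\delta)$ there. Differentiating the graph equation in $\tau$ gives a linear parabolic equation for the speed with a right-hand side of size $\delta$. Hence, on a smaller region,
\begin{equation}\label{e:interior}
\|U\|_{C^2}+\|W\|_{C^2}\leq K\,\big(\|W\|_{L^2}+\delta\big)\, ,
\end{equation}
where the norms are taken in space and time.

\subsection{Counting the centers}

Fix a compact set $V_1\subset V^\circ$ whose interior contains $c\,\overline\cO+v$ for all $v\in S(V)$ with $|v|\leq n+2$. Here $c=1$ if $V$ is not a cone, and $c$ ranges over $[\frac12,2]$ if it is. This is possible since these maps preserve $V^\circ$.

Set $t_0=-\frac92$. By Lemma \ref{l:compact}, the flow rescaled about $X_*$ converges to $V$ for $t\in[-5,-4]$. Let $\Xi\subset M_{t_0}$ be the part that rescales to a graph over $V_1$.

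\begin{Lem}\label{l:cand}
If $X=X_*+(y,\theta)$ is a candidate, then $|\langle y,\nn\rangle|+|\theta H|\leq K\delta$ on $\Xi$. Moreover, the flow rescaled about $X$ also converges to $V$.
\end{Lem}

\begin{proof}
Since $\cW_X$ is affine in $X$, we have
\begin{equation}\label{e:affine}
\cW_{X_*}-\cW_X=\frac12\,\langle y,\nn\rangle+\theta\,H\, .
\end{equation}
Applying \eqr{e:interior} for both centers shows that this function and its first derivatives are at most $K\delta$ on $\Xi$. On the flow rescaled about $X_*$, it equals $\frac12\langle y,\nn\rangle+\theta\,\e^{\frac\tau2}\tilde H$, where $\tilde H$ is the rescaled mean curvature. Along normal trajectories, $\partial_\tau\nn=-\nabla U$ and $\partial_\tau\tilde H=-\Delta U-|A|^2U$ are at most $K\delta$. Differentiating in $\tau$ therefore gives $|\theta H|\leq K\delta$, and the bound for $\langle y,\nn\rangle$ follows.

Since $\reg V$ is connected and analytic, any limit of $y$ is in $S(V)$, and $\theta\to0$ unless $V$ is a cone. This gives the second claim.
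\end{proof}

If $X$ survives in $Q'$, then Lemma \ref{l:compact} shows that the convergence to $V$ persists up to time $t_{Q'}$.

Set $\Psi=\e^{-\frac{|x|^2}{25}}$. If $X\in Q$ and $t\in[-5,-4]$, then $4\leq\sigma\leq6$. Thus, any polynomial times $\Phi_X$ is bounded by a multiple of $\Psi$, and $\Psi^2/\Phi_X$ has bounded integral. By the Cauchy-Schwarz inequality, each candidate has
\begin{equation}\label{e:L1}
\int_{-5}^{-4}\int_{M_t}|\cW_X|\,\Psi\leq K\,\delta\, .
\end{equation}
Define a norm on $\RR^{n+1}\times\RR$ by
\begin{equation}
\|(y,\theta)\|=|y|+|\theta|+\frac1\delta\,\sup_\Xi\big(|\langle y,\nn\rangle|+|\theta H|\big)+\frac1\delta\int_{-5}^{-4}\int_{M_t}\Big|\frac{\langle y,\nn\rangle}{2}+\theta H\Big|\,\Psi\, .
\end{equation}
By Lemma \ref{l:cand}, \eqr{e:affine} and \eqr{e:L1}, the set of candidates has diameter at most $K$ in this norm. Therefore, it is a union of at most $(K/\rho)^{n+2}$ sets of diameter at most $\rho$. Cut the range of times in each of these into $1/\rho$ equal intervals. This divides the candidates into at most $K\rho^{-(n+3)}$ sets that we call {\emph{cells}}. The difference $(y,\theta)$ of two points in a cell satisfies
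\begin{equation}\label{e:cell}
\|(y,\theta)\|\leq\rho\qquad\text{and}\qquad|\theta|+\frac1\delta\,\sup_\Xi|\theta H|\leq\rho^2\, .
\end{equation}
The cells are determined by the flow up to time $-4$. Each of them meets at most $3^{n+2}$ sub-boxes of generation $j+N$.

\subsection{Choosing the coefficients}

Fix a cell and a point $X_c=(x_c,t_c)$ in it. We will single out finitely many coefficients that decide whether this cell survives.

By Lemma \ref{l:span}, there are distinct points $z_1,\dots,z_m\in V^\circ$, with $z_1\in\cO$, so that the vectors $f(z_a)$ span $\RR^q$. If $V$ is a cone, we also require that $0$ is in the interior of their convex hull. Choose $i_a$ with $\chi(2^{-i_a}|A|(z_a))>0$. Given $l$, choose $\iota_a=(i_a,l,p_a)$ so that the argument of $\beta$ at the point $(x_c+z_a,t_c-1)$ lies in $[-\frac12,\frac12]^{n+2}$.

For any index $\iota$ and center $X$, define a nonnegative function on $V^\circ\times\RR$ by
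\begin{equation}
G^X_\iota(x,\tau)=s\,g_\iota\big(x_X+s\,x,\ t_X-s^2,\ s^{-1}|A|(x)\big)\, ,\qquad s=\e^{-\frac\tau2}\, .
\end{equation}
Define a $q\times m$ matrix $B$ by
\begin{equation}
B_{ba}=\int\e^{-\mu_b\tau}\int_VG^{X_c}_{\iota_a}\,f_b\,\Phi\ d\tau\, .
\end{equation}
The support of $G^{X_c}_{\iota_a}$ shrinks to $(z_a,0)$ as $l\to\infty$. Hence the $a$-th column of $B$ is a positive multiple of a vector that tends to $f(z_a)$. We fix $l$ large, depending only on $V$ and the $z_a$'s. The multiples then lie in $[1/K,K]$, the $\iota_a$'s are distinct, and the $g_{\iota_a}$'s vanish for $t\leq-4$.

There is now a vector $\eta\in[1/K,1]^m$ and an orthogonal projection $\Pi$ of $\RR^q$ so that
\begin{equation}\label{e:eta}
\Pi B\,\eta=0\qquad\text{and}\qquad\Pi B\text{ has $n+1-d$ singular values at least $1/K$}\, .
\end{equation}
If $V$ is a cone, take $\Pi$ to be the identity and use that $0$ is in the interior of the convex hull of the columns. Otherwise, take $\eta=(1,\dots,1)$ and project to a hyperplane orthogonal to $B\eta$.

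Set $\xi=(\omega_{\iota_1},\dots,\omega_{\iota_m})$ and fix all of the other coefficients. Let $\Theta\subset[-1,1]^m$ be the set of $\xi$'s for which some point of the cell survives. The next two lemmas show that $\Theta$ is small.

In both, we take $\xi,\xi'\in\Theta$, with flows $M_t$ and $M_t'$ and surviving points $X$ and $X'=X+(y,\theta)$. The two flows agree for $t\leq-4$. By \eqr{e:cell}, both are smooth up to time $t_X-6\rho^2$. We set $\tau_1=-\log(6\rho^2)$, and we take $N$ large enough that the functions $G^X_{\iota_a}$ vanish for $\tau\geq\tau_1-1$.

\subsection{The conformal modes}

\begin{Lem}\label{l:slab}
If $\xi,\xi'\in\Theta$, then $|B\,(\xi'-\xi)|\leq K\,N\,\rho$.
\end{Lem}

\begin{proof}
Fix $b$ and set $Y=Y_b$ and $\mu=\mu_b$. Let $Z$ and $Z'$ be given by Lemma \ref{l:conf} for $M_t$ rescaled about $X$ and $M'_t$ rescaled about $X'$.

{\bf The error terms}. We use $L^2$ norms in space and time with the weight $\Phi$. Survival and \eqr{e:Gsmall} give $\|W\|+\|U\|=O(\delta)$. Also, $\|pW\|^2\leq\|W\|\,\|p^2W\|\to0$ by \eqr{e:Gsmall}. Finally, $\|R\|\to0$, since $v\in S(V)$ and the convergence is smooth on a set of full measure. Thus, the last term in \eqr{e:conf} is $o(\delta)$ in $L^1(d\tau)$.

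{\bf The noise}. Set $\hat G^X=\sum\omega_\iota\,G_\iota^X$, summed over the indices with $|i|\leq\frac1\delta$. Over compact subsets of $V^\circ$, we have $G=\delta\,\hat G^X+o(\delta)$. The complement of a large compact subset has small Gaussian measure, so it contributes little by \eqr{e:Gsmall}. Integrating \eqr{e:conf}, we get for $\tau_-<\tau_+$ that
\begin{equation}\label{e:duhamel}
\e^{-\mu\tau_+}Z(\tau_+)-\e^{-\mu\tau_-}Z(\tau_-)=\delta\int_{\tau_-}^{\tau_+}\e^{-\mu\tau}\int_V\hat G^X f_b\,\Phi+o(\delta)\, .
\end{equation}
By \eqr{e:symbol} and \eqr{e:cell}, we have $|\hat G^X|\leq K|A|$ and
\begin{equation}
\big|\hat G^X-\hat G^{X_c}\big|\leq K\,|A|\,\min\{1,\rho\,\e^{\frac\tau2}|A|\}\leq K\,\rho\,\e^{\frac\tau2}\,|A|^2\, .
\end{equation}
Moreover, $\int_V|A|^2|f_b|\,\Phi\leq K$ by \eqr{e:Gsmall}, and $\mu\geq\frac12$. Therefore, replacing $\hat G^X$ by $\hat G^{X_c}$ changes \eqr{e:duhamel} by at most $KN\rho\,\delta$. The same applies to $Z'$.

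{\bf The final terms}. By survival, we can choose $\tau_+\in[\tau_1-1,\tau_1]$ so that $\int W^2\Phi\leq2\,\Gamma N\delta^2$ on both flows. Hence
\begin{equation}
\e^{-\mu\tau_+}\big(|Z(\tau_+)|+|Z'(\tau_+)|\big)\leq K\,N\,\rho\,\delta\, .
\end{equation}

{\bf The initial terms}. For $t\in[-5,-4]$, we can write $\e^{-\mu\tau}Z=\int_{M_t}\cW_X\,k_X$, where
\begin{equation}
k_X=\sigma^{\mu-\frac12}\,\Big\langle Y\Big(\frac{x-x_X}{\sqrt\sigma}\Big),\nn\Big\rangle\,\Phi_X\, .
\end{equation}
The function $k_X$ and its derivative in $X$ are at most $K\Psi$. Since $M_t=M_t'$, it follows from \eqr{e:L1} and \eqr{e:cell} that
\begin{equation}
\int_{-5}^{-4}\Big|\int_{M_t}\big(\cW_Xk_X-\cW_{X'}k_{X'}\big)\Big|\leq K\int_{-5}^{-4}\int_{M_t}\big(|\cW_X-\cW_{X'}|+\rho\,|\cW_{X'}|\big)\,\Psi\leq K\rho\,\delta\, .
\end{equation}
Choose a time $t$ where the integrand on the left is at most $K\rho\,\delta$, and start both rescaled flows there. The two values of $\tau_-$ differ by at most $\rho^2$.

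Now subtract \eqr{e:duhamel} for $Z$ from \eqr{e:duhamel} for $Z'$. Up to the errors above, the fixed coefficients cancel and $\delta\,(B(\xi'-\xi))_b$ remains. The lemma follows.
\end{proof}

\subsection{The positive mode}

The idea in the next lemma is that both flows stay close to the self-similar evolution of the same hypersurface $M_{t_0}$. On the other hand, ordered flows separate at the rate $\kappa_0$.

\begin{Lem}\label{l:line}
If $\xi\in\Theta$ and $\xi'=\xi+h\,\eta\in\Theta$ with $h>0$, then $h\leq K\,N^2\,\rho^{2\kappa_0}$.
\end{Lem}

\begin{proof}
Rescale both flows about $X$. For $t_0\leq t\leq t_X-6\rho^2$, they are normal graphs over a neighborhood of $\overline\cO$ of functions $u$ and $u'$ that converge smoothly to zero. We orient $V$ by the limit of the outward normals, so \eqr{e:compare} gives $u\leq u'$. We claim that
\begin{equation}\label{e:gap}
0\leq u'-u\leq K\,N^2\,\delta\, .
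\end{equation}

For $s\in[0,1]$, set $X_s=(x_s,t_s)=X+s\,(y,\theta)$. Given $t$, define
\begin{equation}
\Sigma_s=x_s+r_s\,(M_{t_0}-x_s)\, ,\qquad\text{where }r_s^2=\frac{t_{X_s}-t}{t_{X_s}-t_0}\geq\frac{\rho^2}{2}\, .
\end{equation}
By \eqr{e:interior}, each surviving flow, rescaled about its own center, has speed at most $K\sqrt N\,\delta$ over $V_1$. It moves for a rescaled time at most $KN$. Therefore, after rescaling about $X$, the heights of $M_t$ and $\Sigma_0$ near $\overline\cO$ differ by at most $KN^2\delta$. The same is true of $M_t'$ and $\Sigma_1$.

It remains to compare $\Sigma_0$ and $\Sigma_1$. By Lemma \ref{l:cand} and the choice of $V_1$, each rescaled $\Sigma_s$ is a small graph near $\overline\cO$, and this graph comes from points of $\Xi$. At the image of $x\in\Xi$, the normal speed of $\Sigma_s$ in $s$, divided by $r_s$, is
\begin{equation}
\Big(\frac1{r_s}-1\Big)\,\langle y,\nn\rangle+\theta\,\Big(\frac1{t_{X_s}-t}-\frac1{t_{X_s}-t_0}\Big)\,\big(\cW_{X_s}+(t_{X_s}-t_0)\,H\big)\, .
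\end{equation}
On $\Xi$, \eqr{e:cell} gives $|\langle y,\nn\rangle|\leq\rho\,\delta$, $|\theta|\leq\rho^2$ and $|\theta H|\leq\rho^2\delta$. Also, $|\cW_{X_s}|\leq K\delta$ by \eqr{e:interior}, since $\cW_{X_s}$ is a convex combination of $\cW_X$ and $\cW_{X'}$. Thus, this speed is at most $K\delta$, proving \eqr{e:gap}.

Subtract the graph equations for $u$ and $u'$ and divide by $\delta$. By \eqr{e:gap} and the Schauder estimates, a subsequence of $(u'-u)/\delta$ converges near $\overline\cO$ to a solution of
\begin{equation}
\partial_\tau w=L\,w+\bar h\,\zeta\, ,\qquad0\leq w\leq K\,N^2\, .
\end{equation}
Here $\bar h$ is the limit of $h$ and $\zeta\geq0$ is the limit of $\sum_a\eta_a\,G^X_{\iota_a}$. Since $z_1\in\cO$, the integral of $\zeta\,\phi\,\Phi$ over $\cO\times[-1,1]$ is at least $1/K$ when $N$ is large. Since $w\geq0$, the boundary term in Green's formula has a sign, and
\begin{equation}
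\frac{d}{d\tau}\int_\cO w\,\phi\,\Phi\geq\kappa_0\int_\cO w\,\phi\,\Phi+\bar h\int_\cO\zeta\,\phi\,\Phi\, .
\end{equation}
Integrating up to $\tau_1$ gives $\bar h\,\e^{\kappa_0\tau_1}\leq KN^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
By Lemma \ref{l:slab} and \eqr{e:eta}, the orthogonal projection of $\Theta$ to $\eta^\perp$ has measure at most $(KN\rho)^{n+1-d}$. By Lemma \ref{l:line}, each fiber has length at most $KN^2\rho^{2\kappa_0}$. These bounds are uniform in the cell and in the fixed coefficients. By Fubini's theorem, the conditional probability that a given cell contains a surviving point is at most
\begin{equation}
K\,N^{n+3}\,\rho^{\,n+1-d+2\kappa_0}\, .
\end{equation}
There are at most $K\rho^{-(n+3)}$ cells and each meets at most $3^{n+2}$ sub-boxes. This gives \eqr{e:goal}.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

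Proposition \ref{p:main} applies at the scales where the dissipation is at most of the order of $\delta^2$. Since the total dissipation is bounded, this is true at most of the first $J$ scales if $\delta^2$ is of the order of $1/J$. This is compatible with the square summability of the $\delta_i$'s.

\subsection{Choosing the amplitudes}

Set $\Lambda_\ell=2-\frac1{\ell+1}$ and define compact sets
\begin{equation}
\cK_\ell=\bigcup_{m\leq\ell}\Big\{V\in\cS_{\Lambda_m}\ \Big|\ \dist\big(V,\cE\cap\cS_{\Lambda_m}\big)\geq\frac1\ell\Big\}\, .
\end{equation}
We will choose integers $0=J_0<J_1<\cdots$ and set
\begin{equation}
\delta_i^2=\frac{2^{-\ell}}{J_\ell}\qquad\text{for }J_{\ell-1}<i\leq J_\ell\, .
\end{equation}
This sequence is non-increasing and $\sum\delta_i^2\leq1$.

Fix $\ell$. Since $\alpha$ is positive and lower semicontinuous on $\cK_\ell$, there exists $\gamma\in(0,1)$ with $\alpha>\gamma$ on $\cK_\ell$. Fix a rational $\vartheta>0$ and a constant $\Gamma$ with
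\begin{equation}\label{e:theta}
(2n+8)\,\vartheta\leq\frac\gamma4\qquad\text{and}\qquad\Gamma=\frac{40\cdot2^\ell}{\vartheta}\, .
\end{equation}
Apply Proposition \ref{p:main}, with $\gamma$, $\Lambda_\ell$ and $\Gamma$, at each point of $\cK_\ell$. Finitely many of the resulting neighborhoods $\cU_1,\cU_2,\dots$, with integers $N_1,N_2,\dots$, cover the $\varrho$-neighborhood of $\cK_\ell$ for some $\varrho\in(0,\frac1\ell)$.

Choose $J=J_\ell$, with $\vartheta J$ and $\frac J2$ integers, so large that $\delta=(2^\ell J)^{-\frac12}$ has the following properties:
\begin{enumerate}
\item[(J1)] $\delta$ is less than each of the finitely many constants $\delta_V$.
\item[(J2)] If $m\leq\ell$ and the flow is $\Lambda_m$-controlled, then each candidate $X$ has $\dist(M^X_{t_Q},\cS_{\Lambda_m})<\varrho$.
\item[(J3)] $\vartheta J-\frac1\delta>J_{\ell-1}$ and $J\,2^{-\frac{\gamma J}{4}}\leq2^{-\ell}$.
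\end{enumerate}
Property (J2) holds for small $\delta$ by Lemma \ref{l:compact} and \eqr{e:Gsmall}. All of these choices depend only on $n$ and $\ell$.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:control}, there exists $m$ so that, for large $j_0$, the flow from $M$ is $\Lambda_m$-controlled for every $\omega$. Take $\ell\geq m$ with $J_{\ell-1}\geq j_0$. By (J3), each generation $j\in[\vartheta J,\frac J2]$ is $\delta$-uniform.

Let $Q$ be a box of one of these generations with $100\cdot4^{-j}\leq t_Q<T$. If some candidate $X$ has $M^X_{t_Q}\in\cU_i$ for some $i$, then take the least such $i$, set $N(Q)=N_i$, and let $\cA(Q)$ be the set of surviving sub-boxes. In all other cases, set $N(Q)=1$ and $\cA(Q)=\emptyset$. Property (B1) is immediate and (B2) is Proposition \ref{p:main}.

Let $\mathcal B_\ell$ be the event that there is a chain that starts at a box of generation $\vartheta J$ meeting the closure of the flow, reaches at least generation $\frac J2$, and has at most $\vartheta J$ free steps. The flow stays in a fixed bounded set, so there are at most $C(M)\,2^{(n+3)\vartheta J}$ starting boxes. By Lemma \ref{l:branch}, \eqr{e:theta} and (J3), the probability of $\mathcal B_\ell$ is at most
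\begin{equation}
C(M)\,J\,2^{(2n+8)\vartheta J-\frac{\gamma J}2}\leq C(M)\,2^{-\ell}\, .
\end{equation}
By the Borel-Cantelli lemma, almost surely only finitely many of the $\mathcal B_\ell$'s occur.

Suppose that $X$ is a singular point with no exceptional tangent flow. We will show that $\mathcal B_\ell$ occurs for every large $\ell$. Let $p_i$ be the dissipation $D_X$ over the times with $4^{-i-1}\leq T-t\leq4^{-i}$. Call $j$ bad if
\begin{equation}
\sum_{i=j-2}^{j+N}p_i>\Gamma\,N\,\delta^2\qquad\text{for some }N\geq1\, .
\end{equation}
Each of these sums has at most $4N$ terms, and $\sum p_i\leq5$ by \eqr{e:budget}. We can cover the bad $j$'s by such intervals of summation with overlap at most two. Hence the number of bad $j$'s is at most $\frac{40}{\Gamma\delta^2}=\vartheta J$.

Suppose that $j\in[\vartheta J,\frac J2]$ is not bad and that $Q$ is a box of generation $j$ containing $X$. For large $\ell$, we have $100\cdot4^{-j}\leq t_Q<T$, and $X$ is a candidate. Since no tangent flow is exceptional, we also have $\dist(M^X_{t_Q},\cE\cap\cS_{\Lambda_m})\geq\frac2\ell$ for large $\ell$. By (J2), $M^X_{t_Q}$ is then within $\varrho$ of $\cK_\ell$, so it lies in some $\cU_i$. Since $j$ is not bad, any sub-box of generation $j+N(Q)$ that contains $X$ is in $\cA(Q)$.

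Now follow boxes that contain $X$, taking a free step at each bad generation and a good step otherwise. This gives a chain as in $\mathcal B_\ell$. We conclude that, almost surely, every singular point has an exceptional tangent flow.

This tangent flow is neither zero nor a hyperplane. By Corollary \ref{c:exc}, either it is a cylinder or the second alternative of the theorem holds. Finally, the set of tangent flows at a point is connected. By the rigidity theorem of Colding-Ilmanen-Minicozzi, \cite{CIM}, every element of $\cS_{\Lambda_m}$ that is close enough to a cylinder is a cylinder. Thus, if one tangent flow is a cylinder, then they all are.
\end{proof}

\end{document}
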